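\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal O}
\newcommand{\s}{\sigma}
\newcommand{\z}{\zeta}
\newcommand{\wt}{\widetilde}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[On Cremona maps of finite order]
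{On Cremona maps of finite order in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A planar Cremona map of finite order that fixes an irrational curve
has order at most 6. We extend this bound to all dimensions.
If a birational automorphism of finite order of a rationally connected
variety fixes a non-uniruled divisor carrying a nonzero holomorphic $k$-form,
then its order is bounded in terms of $k$ alone, independently of the
dimension. For $k=1$ the bound is 6.
The dependence on $k$ cannot be removed, even on projective space:
for every $m \ge 3$ we construct an explicit family of Cremona maps of $\P^{m-1}$
of order $m$ whose fixed hypersurfaces are the mirrors of the
Calabi--Yau hypersurfaces of degree $m$. For $m=3$ these are the
classical automorphisms of cyclic cubic surfaces.
\end{abstract}

\maketitle

\section*{Introduction}

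The classification of planar Cremona maps of finite order goes back to
Bertini and Kantor. Modern proofs are due to Bayle and Beauville~\cite{BB}
for involutions, to de~Fernex~\cite{dF} and Beauville and
Blanc~\cite{BeBl} for prime orders, and to Blanc~\cite{Bl} for all
orders. The classification is governed by the irrational
curves fixed by the map. A map of prime order $p$ is conjugate to a linear one unless it
fixes such a curve, and in that case $p \le 5$. More generally, a map of finite order
fixing an irrational curve has order at most 6. For curves of genus at least 2,
restrictions of this kind originate with Castelnuovo; see~\cite{BPV}.

In higher dimension the role of irrational curves is played by
non-uniruled divisors. Prokhorov~\cite{Pr13} studied the involutions of $\P^3$
that fix one, and such divisors give incompressible symbols
in the theory of Kresch and Tschinkel~\cite{KT}.
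Birational maps preserving or fixing a Calabi--Yau hypersurface
are studied in~\cite{ACM} and~\cite{HH}.
The method of Prokhorov and Shramov~\cite{PS}, together with Birkar's
boundedness theorem~\cite{Bi21}, gives strong restrictions on finite groups
of birational maps. The constants it produces depend on the dimension.

This paper shows that the planar bound has a counterpart which does not depend
on the dimension. The order of the map is controlled by the lowest degree
of a holomorphic form on the fixed divisor. In particular, a Cremona map of prime order
of any $\P^n$ that fixes an irregular non-uniruled hypersurface has order 2, 3 or 5.
In the opposite direction, we show that every order occurs for Cremona maps fixing
a Calabi--Yau hypersurface. We do not know of an earlier example, in any dimension,
of a Cremona map of prime order $p \ge 7$ with a non-uniruled fixed hypersurface.

As in~\cite{BB},~\cite{dF} and~\cite{Pr13}, equivariant Mori theory reduces the bound
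to a statement on automorphisms of Fano varieties. Their dimension is not under
control, so boundedness of Fano varieties does not apply directly.
When the dimension is large compared to $k$, however, a $k$-form on the fixed divisor
must come from a singularity of small codimension.
The main step is a local theorem which bounds the order at such a singularity.
The examples are cyclic coverings of projective space branched along mirror
Calabi--Yau hypersurfaces. These coverings turn out to be determinantal,
and so they can be parameterized in the classical way, like a cubic surface
in Cayley--Salmon form.

Theorems~A,~B and~C are stated in Section~1. Section~2 fixes the notation and lists the
results we quote, and Section~3 contains preliminaries on finite group actions.
The local theorem is proved in Section~4, and Theorem~A in Section~5.
Section~6 contains the proofs of Theorems~B and~C.

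\section{The main results}

\subsection{Bounding the order}

We work over $\C$. A birational map $\s$ of a smooth variety
\emph{fixes} a prime divisor $D$ if it restricts to the identity on $D$.
A \emph{$k$-form} on a variety is a holomorphic $k$-form on a smooth
projective model. A variety is \emph{irregular} if it has a nonzero 1-form.

\begin{thmA}
For every $k \ge 1$ there is an integer $M(k)$ with the following property.
Let $X$ be a smooth projective uniruled variety of any dimension, and let $\s \in \Bir(X)$
be an element of finite order $m$ fixing a non-uniruled prime divisor $D$.
If $D$ has a $k$-form which is not the restriction of a $k$-form on $X$, then
$$
m \le M(k).
$$
One can take $M(1) = 6$. Moreover, if $k=1$ and $X$ is rationally connected
of dimension at least 3, then $m \le 5$.
\end{thmA}

A rationally connected variety has no nonzero forms of positive degree,
so on such a variety any nonzero $k$-form on $D$ will do.

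\begin{cor}
If an element of finite order of $\Bir(\P^n)$ fixes an irregular non-uniruled
hypersurface, then its order is at most 6.
\end{cor}

The value 6 is attained on the Del Pezzo surface
$x^6+y^6+z^3+w^2=0$ in $\P(1,1,2,3)$, by multiplying $y$ by a primitive sixth root of unity.

\subsection{Cremona maps fixing Calabi--Yau hypersurfaces}

\begin{eg}\label{main-eg}
Let $m \ge 3$, let $\z$ be a primitive $m$-th root of unity, and write $n = m-1+s$ with $s \ge 0$.
Take affine coordinates $t_1,\dots,t_{m-1},u_1,\dots,u_s$ on $\P^n$, and a nonzero
Laurent polynomial $\psi$ in $u_1,\dots,u_s$ (a constant, if $s=0$). Put
$$
t_m = \frac{\psi}{t_1 \cdots t_{m-1}}, \qquad
y = \frac{t_1 + \dots + t_m - 1}{\z t_1 + \z^2 t_2 + \dots + \z^m t_m}.
$$
Let $\s_\psi$ be the rational map of $\P^n$ which leaves the $u_j$ unchanged and sends
$$
t_i \longmapsto t_i \, \frac{1 - \z^i y}{1 - \z^{i+1} y}.
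$$
Let $D_\psi \subset \P^n$ be the closure of the hypersurface
$t_1 + \dots + t_m = 1$ of $(\C^*)^n$.
\end{eg}

\begin{thmB}
The map $\s_\psi$ is a Cremona map of order $m$. It fixes $D_\psi$, and
its field of invariants is purely transcendental. Moreover:
\begin{enumerate}
\item[B1.] If $n = m-1$ and $\psi \ne m^{-m}$, then $D_\psi$ is birational to a Calabi--Yau
variety with canonical singularities, namely a member of the mirror family of the hypersurfaces of
degree $m$ in $\P^{m-1}$.
\item[B2.] If $n \ge m$, then the geometric genus of $D_\psi$ is arbitrarily large for suitable $\psi$.
\end{enumerate}
In particular, for all $3 \le m \le n+1$ there is an element of order $m$ of $\Bir(\P^n)$
fixing a non-uniruled hypersurface.
\end{thmB}

For $m=3$ and $n=2$ this is case~A1 of~\cite{dF}. For $m=5$ and $n=4$ we obtain a Cremona map
of order 5 fixing the mirror quintic threefold.

\begin{rmk}
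The essential point in Theorem~B is rationality. On rationally connected varieties,
large orders are easily obtained from the well-known Fermat hypersurfaces attached to
Sylvester's sequence. An instance is the threefold $x_1^2+x_2^3+x_3^7+y^{42}=1$,
with the automorphism that rescales $y$.
\end{rmk}

As in the plane, the conjugacy classes of these maps have moduli.

\begin{thmC}
Let $n = m-1$, let $\psi,\psi' \in \C \setminus \{0,m^{-m}\}$, and let $0 < j,j' < m$.
If $\s_\psi^j$ and $\s_{\psi'}^{j'}$ are conjugate in $\Bir(\P^n)$, then $j=j'$ and
$D_\psi$ is birational to $D_{\psi'}$. For a given $\psi$, the latter holds for at most countably
many $\psi'$. None of the maps $\s_\psi^j$ is conjugate to a linear map.
\end{thmC}

\begin{rmk}
We do not classify the maps in Theorem~A, and we obtain no explicit value of $M(k)$ for
$k \ge 2$. Theorem~B shows that the bound is at least $k+2$ even for Cremona maps.
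We do not know whether a Cremona map of finite order at least 4 can fix a hypersurface of general type.
\end{rmk}

\section{Notation and conventions}

\subsection{Results from the minimal model program}

We follow~\cite{KM} and~\cite{Ko}. An \emph{lc place} of a log canonical (lc) pair is a divisor
over it with discrepancy $-1$. We use the following results.

\begin{enumerate}
\item[(a)] A divisor contracted by a step of a minimal model program is uniruled~\cite{Ka}.
Every exceptional divisor over a $\Q$-factorial klt variety is contracted
by such a program~\cite{BCHM}, and so is uniruled.

\item[(b)] For each $d$ there is $\epsilon > 0$ such that, if $Y$ is klt of dimension $d$,
$B$ is a reduced $\Q$-Cartier divisor and $(Y,(1-\epsilon)B)$ is lc,
then $(Y,B)$ is lc~\cite[Theorem~1.1]{HMX}.

\item[(c)] For fixed $d$ and $\epsilon>0$, the $\epsilon$-lc Fano varieties of dimension $d$
form a bounded family~\cite[Theorem~1.1]{Bi21}. In particular, a fixed multiple of $-K$
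embeds them as varieties of bounded degree.

\item[(d)] For each $d$ there is $\nu \ge 1$ such that, if $E$ is a klt Fano variety of
dimension $d$ and $(E,W)$ is lc with $W$ reduced and $K_E+W \equiv 0$, then
$\nu(K_E+W) \sim 0$~\cite[Theorem~1.7]{Bi19}.

\item[(e)] Let $p \in (Y,\Gamma)$ be a klt singularity. The log canonical threshold of the
maximal ideal of $p$ is computed by a \emph{Koll\'ar component}. This is a prime divisor
$E = g^{-1}(p)$, where $g : Y_1 \to Y$ is projective and is an isomorphism over $Y \setminus p$,
the divisor $-E$ is $\Q$-Cartier and $g$-ample, and $(Y_1,E+g_*^{-1}\Gamma)$ is plt.
See the proof of~\cite[Lemma~1]{Xu}, and~\cite[\S2.3]{LX}.
\end{enumerate}

\subsection{Adjunction to a non-uniruled divisor}

\begin{lem}\label{adj}
Let $(V,W+\Theta)$ be an lc pair with $\Theta \ge 0$, where $W$ is a projective non-uniruled prime divisor
and $(K_V+W+\Theta)|_W \equiv 0$. Then $W$ is normal and the pair is plt near $W$. Moreover, every
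codimension one point of $W$ is a smooth point of $V$ and lies outside the support of $\Theta$.
\end{lem}

\begin{proof}
Let $\Delta \ge 0$ be the different on the normalization $W'$ of $W$, so that
$K_{W'}+\Delta \equiv 0$. The canonical class of a resolution of $W'$ is
pseudo-effective~\cite{BDPP}, so $\Delta = 0$. The formula for the coefficients of the
different~\cite[\S4.1]{Ko} then gives the last assertion. A normal projective
non-uniruled variety with numerically trivial canonical class
has canonical singularities~\cite{KL}. By inversion of adjunction the pair is plt near $W$,
and therefore $W$ is normal.
\end{proof}

\section{On automorphisms fixing a divisor}

From now on $\s$ has order $m \ge 2$, and $G$ is the group it generates.

\subsection{Fixed divisors on terminal varieties}

Suppose that an automorphism $\s$ of $X$ fixes a reduced divisor $R$ pointwise.
At a smooth point of $X$ lying on $R$ the action can be linearized. Thus $R$ is smooth there,
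and $\s$ is a reflection whose eigenvalue in the normal direction is a primitive $m$-th root
of unity. This \emph{normal eigenvalue} is constant along each component of $R$.

\begin{lem}\label{normal}
Assume in addition that $X$ is terminal and $R$ is $\Q$-Cartier. Then $R$ is normal. If a prime divisor
$R' \not\subset R$ is fixed by a nontrivial element of $G$, then $R' \cap R = \emptyset$.
\end{lem}

\begin{proof}
Since $X$ is smooth in codimension 2, $R$ is smooth in codimension~1. It is
Cohen--Macaulay by~\cite[Corollary~5.25]{KM}, and hence normal.
If $R'$ meets $R$, it does so in codimension 2, because $R$ is $\Q$-Cartier. The two divisors then meet
at a smooth point of $X$. Near that point, however, the fixed locus of every nontrivial
element of $G$ is $R$.
\end{proof}

\subsection{Equivariant Mori theory}

\begin{prop}\label{mmp}
Let $X$ be smooth, projective and uniruled, and let $\s \in \Bir(X)$ fix a non-uniruled prime divisor $D$.
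There are a terminal projective model $X'$ on which $G$ acts biregularly, and a
$G$-invariant fibration $f : X' \to Z$, with the following properties.
The transform $R$ of $D$ is a divisor dominating $Z$.
A general fiber $F$ is a terminal Fano variety of positive dimension, on which $\s$ has order $m$.
The divisor $R_F = R \cap F$ is $\Q$-Cartier, and $R_F \equiv -\lambda K_F$ with $\lambda > 0$.
Furthermore:
\begin{enumerate}
\item[1.] if $\dim F = 1$, then either $R \to Z$ is birational or $m=2$;
\item[2.] if $\dim F \ge 2$, then $R_F$ is normal, irreducible and non-uniruled.
\end{enumerate}
\end{prop}

\begin{proof}
The group $G$ acts biregularly on an affine neighborhood of the generic point of $D$. Compactify
it equivariantly, resolve, and run a $G$-equivariant minimal model program
(see~\cite{BCHM} and~\cite{Pr21}). By~(a), $D$ is not contracted. The result is a $G$-Mori fiber space
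$f : X' \to Z$. Thus $X'$ is terminal, invariant divisors are $\Q$-Cartier, $-K_{X'}$ is $f$-ample,
and $\rho(X'/Z)^G = 1$.

Every point of $X'$ lies on a rational curve contracted by $f$. If $f(R) \ne Z$, then
$R$ is a component of $f^{-1}(f(R))$, and so it is covered by such curves. Hence $f(R)=Z$.
It follows that $G$ acts trivially on $Z$ and that $\lambda > 0$.

If $F = \P^1$, then $R_F$ consists of one or two points. In the second case the eigenvalues
at the two points are both equal and inverse to each other, so $m=2$.
If $\dim F \ge 2$, then the ample divisor $R_F$ is connected, and it is normal by Lemma~\ref{normal}.
It is not uniruled because $R$ is not.
\end{proof}

\subsection{Fano varieties of bounded dimension}

In this subsection $F$ is a terminal Fano variety of dimension $r \ge 2$, and $\s$ is an
automorphism of $F$ fixing a non-uniruled prime divisor $R$.

\begin{lem}\label{torus}
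No nontrivial action of $\Gm$ on $F$ commutes with $\s$.
\end{lem}

\begin{proof}
Such an action preserves $R$, and is trivial on it because $R$ is not uniruled.
The Bia{\l}ynicki-Birula decomposition of an equivariant resolution then gives
a dominant rational map $F \rat R$. This is impossible, as $F$ is rationally connected.
\end{proof}

The next argument is in the spirit of~\cite{PS}.

\begin{prop}\label{bounded}
The order $m$ is bounded in terms of $r$.
\end{prop}

\begin{proof}
By~(c), $F$ has an equivariant nondegenerate embedding in a projective space of bounded dimension,
where it is cut out by the space $I$ of its equations of some bounded degree. Diagonalize $\s$, and let
$\Gamma$ be the stabilizer of $I$ in the diagonal torus. This group contains $\s$ and acts faithfully
on $F$, so it is finite by Lemma~\ref{torus}. It is determined by
which Pl\"ucker coordinates of $I$ vanish. Hence there are only finitely many possibilities
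for $\Gamma$.
\end{proof}

For surfaces we recover the classical bound from the anticanonical ring, following~\cite{dF}.

\begin{prop}\label{dP}
If $r=2$ and $R \equiv -\lambda K_F$, then $m \le 6$. If $m=6$, then $K_F^2=1$ and $R \in |-K_F|$.
\end{prop}

\begin{proof}
The smooth Del Pezzo surface $F$ is neither $\P^2$ nor $\P^1 \times \P^1$, since nontrivial
automorphisms of these fix only rational curves. So $F$ contains a $(-1)$-curve, and $\lambda$ is an integer.
Thus $R$ is defined by an element $y$ of degree $\lambda$ of the ring $A = \bigoplus_j H^0(F,-jK_F)$.
Normalize the action of $\s$ on $-K_F$ so that it is trivial over $R$.
Then $\s$ acts trivially on $A/(y)$, and multiplies $y$ by a primitive $m$-th root of unity.

Choose a minimal set of homogeneous generators of $A$ consisting of eigenvectors.
A non-invariant eigenvector is divisible by $y$, so we can take the generators to be $y$ and
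some invariant elements $x_i$. The relations are generated in degree at most 4 if $K_F^2 \ge 2$,
and in degree 6 if $K_F^2=1$. We take these generating relations to be eigenvectors too.

If the proposition fails, then $m\lambda$ exceeds the degree of each of them. Each one therefore has the form
$y^j h(x)$, and $h(x)$ is itself a relation because $A$ is a domain.
Rescaling $y$ now defines an action of $\Gm$ that contradicts Lemma~\ref{torus}.
\end{proof}

\section{The singularities of the fixed divisor}

\subsection{The local bound}

\begin{thm}\label{local}
For every $d \ge 3$ there is an integer $N(d)$ with the following property.
Let $X$ be a quasi-projective terminal variety of dimension $d$, and let $\s$ be an automorphism
of order $m$ fixing a $\Q$-Cartier prime divisor $R$. Suppose that a resolution of $R$ contains a
non-uniruled prime divisor $W$ which is contracted to a point $x \in R$.
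Then $m \le N(d)$. One can take $N(3)=5$.
\end{thm}

\subsection{The case of threefolds}

Let $d=3$ and $m \ge 6$. We show that $(R,x)$ is a quotient singularity.
All exceptional curves over it are then rational, contrary to the assumption.

We work with analytic germs. The index one cover $X^\sharp \to X$ is \'etale away from $x$, and
$X^\sharp$ is smooth or an isolated compound Du Val singularity~\cite[\S5.3]{KM}.
The preimage $R^\sharp$ of $R$ is Cohen--Macaulay and smooth away from the origin, so it is normal.
Lift $\s$ to $X^\sharp$. The lift restricts to a deck transformation of the connected Galois cover
$R^\sharp \setminus 0 \to R \setminus x$. After composing with a deck transformation
of $X^\sharp$, we can assume that it fixes $R^\sharp$. It then has order $m$.

If $X^\sharp$ is smooth, so is $R^\sharp$. Otherwise embed $X^\sharp$ in $\C^4$ so that
the action is linear. If the fixed subspace has dimension 2, it coincides with $R^\sharp$,
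which is again smooth. In the remaining case $\s$ rescales one coordinate $y$ and
fixes the others, $z=(z_1,z_2,z_3)$. A semi-invariant equation of $X^\sharp$ is not divisible by $y$,
so it has the form
$$
h(z) + y^m h_1(z,y^m) = 0.
$$
The fixed scheme $\{h=0\} \subset \C^3$ is smooth away from the origin. Hence it is normal and equal to $R^\sharp$.

Suppose that $R^\sharp$ is neither smooth nor Du Val. Then, in suitable coordinates,
$h$ has weighted order at least $w_1+w_2+w_3$ for one of the weights $w=(1,1,1)$, $(2,1,1)$, $(3,2,1)$.
Conversely, no equation with this property defines a canonical singularity; see~\cite[\S4]{Re}.
A general hyperplane section of $X^\sharp$ has an equation that differs from $h$ by terms
of order at least $m \ge 6$, and so has the same property.
This contradicts the fact that $X^\sharp$ is compound Du Val.
Thus $R$ is the quotient of a smooth or Du Val germ.

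\subsection{The general case}

We pass to the quotient and extract from it a Fano divisor that belongs to a bounded family.
We then find a divisor over $X$ whose discrepancy is positive, of size $O(1/m)$,
and of bounded denominator.

\medskip\noindent
{\it Step 1: the quotient.}
We shrink $X$ around $x$ whenever convenient. Let $\pi : X \to Y = X/G$ be the quotient map,
and put $B = \pi(R)$ and $p = \pi(x)$. By Lemma~\ref{normal}, $B \cong R$ is normal and $\pi$ is
\'etale in codimension one outside $R$. Hence
$$
\pi^*B = mR, \qquad K_X = \pi^*\big(K_Y + (1-\tfrac1m)B\big).
$$
So $B$ is $\Q$-Cartier and $(Y,(1-\frac1m)B)$ is klt. By~(b) we may assume that $(Y,B)$ is lc,
since otherwise $m$ is bounded. The variety $Y$ is smooth at the codimension one points of $B$, being locally
the quotient of a smooth variety by a reflection. Therefore $(K_Y+B)|_B = K_B$, and $B$ is lc.

Take a $\Q$-factorial dlt modification $(B^{\rm dlt},\Delta) \to B$, where $\Delta$ is the
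reduced exceptional divisor~\cite[Theorem~1.34]{Ko}. By~(a), $W$ appears on it as a component of $\Delta$.
By Lemma~\ref{adj} it meets no other component. By the connectedness
lemma~\cite[Theorem~5.48]{KM}, no other component meets the fiber over $p$.
Thus, after shrinking, \emph{$W$ is the only lc place of $B$.}
By adjunction and its inversion, $(Y,B)$ is plt away from $p$ and is not plt at $p$.
So $(Y,B)$ has an lc place with center $p$.

\medskip\noindent
{\it Step 2: a bounded Fano variety.}
Apply~(e) to $(Y,(1-\epsilon)B)$, obtaining $g : Y_1 \to Y$ and $E$. Computing the threshold on a fixed
log resolution shows that, for $\epsilon$ small, $E$ is an lc place of $(Y,B)$. Write
$$
g^*B = B_1 + cE, \qquad g^*(K_Y+B) = K_{Y_1}+B_1+E,
$$
where $B_1$ is the strict transform of $B$ and $c>0$. The divisor $B_1$ is $\Q$-Cartier and ample on $E$.
So $B_1 \cap E$ is nonempty and of pure codimension 2.

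By the classification of lc surface pairs~\cite[Theorem~4.15]{KM}, at the generic point
of a component of $B_1 \cap E$ the variety $Y_1$ has a transversal cyclic quotient singularity, of some order $e \ge 1$,
and $B_1$ and $E$ are the two coordinate axes. In particular, this component is an lc place of $B$.
By Step~1, $B_1 \cap E$ is therefore irreducible and birational to $W$. From now on we denote it by $W$.

Let $\bar B$ be the normalization of $B_1$. We also write $W$ for the preimage of $W$ in $\bar B$.
We have
\begin{equation}\label{restr}
B_1|_E = \tfrac1e W, \qquad E|_{\bar B} = \tfrac1e W.
\end{equation}
By adjunction, $K_{\bar B}+W$ is the pullback of $K_B$, and $K_E+W+\Theta \equiv 0$ for some $\Theta \ge 0$.
Apply Lemma~\ref{adj} on both $\bar B$ and $E$. It shows that $W$ is normal, so the two copies of $W$ are
isomorphic, and that $\bar B$ is smooth at the codimension one points of $W$.
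It also shows that $\Theta=0$, because the ample divisor $W$ would meet a nonzero $\Theta$ in codimension 2 in $E$.

Thus $E$ is a klt Fano variety, $-K_E \equiv W$, and $(E,W)$ is plt.
By~(d), the log discrepancies of exceptional divisors over $(E,W)$ are positive multiples of $1/\nu$.
So $E$ is $1/\nu$-lc, and it belongs to a bounded family by~(c).

Let $H$ be a fixed very ample multiple of $-K_E$. Let $C$ be the curve cut on $W$ by $d-3$ general members of $|H|$.
It lies in the smooth locus of $\bar B$. Put
$$
\delta = (W \cdot C)_E = K_E^2 \cdot H^{d-3}, \qquad \ell = -(W \cdot C)_{\bar B}.
$$
Then $\delta>0$ is bounded in terms of $d$, and $\ell$ is an integer.
From $(B_1+cE)\cdot C = 0$ and~\eqref{restr} we get
\begin{equation}\label{delta}
\delta = c\,\ell.
\end{equation}
In particular $\ell>0$. We will show that $m < \delta$.

\medskip\noindent
{\it Step 3: a divisor of small discrepancy.}
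Take the minimal resolution of $Y_1$ at the generic point of $W$. The transforms of $B_1$ and $E$ are
the two ends of a chain of lc places of $(Y,B)$. Let $E'$ be the member of the chain adjacent to $B_1$
(so $E'=E$ if $e=1$). The pullback of $E$ has coefficient $1/e$ along $E'$, and the pullback of $B_1$
has coefficient less than 1. Hence
\begin{equation}\label{cprime}
c' := \ord_{E'}(B) < c+1.
\end{equation}
Let $\O$ be the two-dimensional regular local ring at the intersection of $E'$ with the transform of $B_1$.
Choose parameters $u,w$ of $\O$ such that $u$ defines $B_1$ and $w$ defines $E'$.
Note that $\O/(u) = \O_{\bar B,W}$.

Choose an eigenfunction $\theta \in \C(X)$ of $\s$ with a simple zero along $R$.
Then $\C(X) = \C(Y)(\theta)$. The function $\theta^m \in \C(Y)$ has order 1 along $B$, and order divisible
by $m$ along every other prime divisor of $Y$. The ring $\O$ is factorial, and $(w)$ is its only
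height one prime that is exceptional over $Y$. So, after multiplying $\theta$ by an element of $\C(Y)$ that is
a unit along $B$, and $u$ by a unit of $\O$, we have
$$
u = \theta^m w^\beta, \qquad 0 \le \beta \le m-1.
$$
The localization $\O'$ of $\O[\theta]$ at $(\theta,w)$ is a regular local ring
with parameters $\theta,w$ and fraction field $\C(X)$. It is normal and dominates $\O_{Y,p}$,
so it dominates $\O_{X,x}$. The pullback of $B$ to $\Spec\O$ is $\dv(u)+c'\dv(w)$.
Therefore the pullback of $R$ to $\Spec \O'$ is
\begin{equation}\label{pull}
\dv(\theta) + a \dv(w), \qquad a = \frac{\beta+c'}{m}.
\end{equation}
Since $d\log u \wedge d\log w = m \, d\log\theta \wedge d\log w$,
the divisor $w=0$ of $\Spec\O'$ is an lc place of $(X,R)$. Its discrepancy with respect
to $X$ is thus $a-1$. Its center is $x$, and $X$ is terminal. Using~\eqref{cprime}, we obtain
\begin{equation}\label{small}
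0 < a-1 \le \frac{c'-1}{m} < \frac cm.
\end{equation}

\medskip\noindent
{\it Step 4: integrality.}
The divisor $R - \dv(\theta)$ on $X$ is $\Q$-Cartier, is Cartier in codimension 2, and does not contain $R$ in its support.
Its restriction $L$ to $R \cong B$ is therefore an integral $\Q$-Cartier divisor.
By~\eqref{pull}, the pullback of $R-\dv(\theta)$ to $\Spec\O'$ is $a\dv(w)$.
Since $w$ is a uniformizer of $\O'/(\theta) = \O_{\bar B,W}$, the pullback of $L$ to $\bar B$ is
$\bar L + aW$, where $\bar L$ is the strict transform of $L$.

The curve $C$ is contracted to $p$ and lies in the smooth locus of $\bar B$.
Hence $a\ell = \bar L \cdot C$ is an integer. By~\eqref{small} and~\eqref{delta},
$$
1 \le (a-1)\,\ell < \frac{c\,\ell}{m} = \frac{\delta}{m}.
$$
So $m < \delta$, and Theorem~\ref{local} is proved. \qed

\section{Proof of Theorem A}

\subsection{Forms and exceptional divisors}

\begin{lem}\label{hodge}
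Let $S$ be a normal projective variety with $H^j(S,\O_S)=0$, where $j \ge 1$.
Let $\wt S \to S$ be a resolution which is an isomorphism over the smooth locus, and such that
the preimage $T$ of $\Sing S$ is a simple normal crossing divisor.
Then every nonzero $j$-form $\eta$ on $\wt S$ has nonzero restriction to some component of $T$.
\end{lem}

\begin{proof}
Suppose not. Then the class of $\bar\eta$ in $H^j(\wt S,\C)$ vanishes on every component of $T$, and
so it vanishes on $T$ by~\cite[Proposition~8.2.7]{De}. It therefore comes from
$H^j(\wt S,T;\C) = H^j(S,\Sing S;\C)$, and hence from $H^j(S,\C)$.
The composite $H^j(S,\C) \to H^j(\wt S,\O_{\wt S})$ factors through $H^j(S,\O_S)=0$.
This is a contradiction, because $\bar\eta$ has nonzero image in $H^j(\wt S,\O_{\wt S})$.
\end{proof}

\begin{prop}\label{large}
Let $F$ be a terminal Fano variety, and let $\s$ be an automorphism of order $m$
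fixing an ample $\Q$-Cartier prime divisor $R$. If $R$ has a nonzero $j$-form with
$1 \le j \le \dim F - 2$, then $m \le \max\{N(3),\dots,N(j+2)\}$.
\end{prop}

\begin{proof}
By a \emph{section} we mean the pullback of a general hyperplane section of $F/G$.
Cutting by sections preserves terminality, the action of $\s$, and its order.
Cut $F$ down to a variety $V$ of dimension $j+2$, and let $S = R \cap V$.
This divisor is ample, and it is normal by Lemma~\ref{normal}, so it is irreducible.

We use Kawamata--Viehweg vanishing three times. On a resolution of $R$, it shows that
$H^j(\O)$ restricts injectively at each cut, so $S$ has a nonzero $j$-form.
On $F$ and its successive sections, it shows that $H^i(V,\O_V)=0$ for $0<i<j+2$.
Finally, since $\O_V(-S)$ is Cohen--Macaulay, it gives $H^{j+1}(V,\O_V(-S))=0$ by duality.
Hence $H^j(S,\O_S)=0$.

By Lemma~\ref{hodge}, a resolution of $S$ has an exceptional prime divisor $W_0$ carrying a nonzero $j$-form.
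As $\dim W_0=j$, it is not uniruled. Its image in $S$ has some dimension $i \le j-1$.
Cut by $i$ further sections. We obtain a terminal variety of dimension
$j+2-i \ge 3$, together with a fixed divisor and a resolution of that divisor. On this resolution, $W_0$ cuts out a union
of general fibers of the map from $W_0$ to its image. Their components are non-uniruled divisors
contracted to points. So Theorem~\ref{local} applies.
\end{proof}

\subsection{Conclusion of the proof}

Let $X$, $\s$ and $D$ be as in Theorem~A. Take $f : X' \to Z$, $R$ and $F$ as in
Proposition~\ref{mmp}, and let $r = \dim F$. Forms on $Z$ pull back to forms on $X$. Hence
$R$ has a $k$-form which is not pulled back from $Z$. In particular $R \to Z$ is not birational,
so $m=2$ if $r=1$. If $2 \le r \le k+1$, then Proposition~\ref{bounded} bounds $m$ in terms of $k$.

Suppose that $r \ge k+2$. We claim that $R_F$ has a nonzero $j$-form for some $1 \le j \le k$.
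Let $\wt R \to \wt Z$ be a morphism of smooth projective models. Over the open set where it is smooth,
$\Omega^k_{\wt R}$ has a filtration with quotients
$f^*\Omega_{\wt Z}^{k-j} \otimes \Omega^j_{\wt R/\wt Z}$ for $0 \le j \le k$.
If the claim were false, every $k$-form on $\wt R$ would be the pullback of a rational form on $\wt Z$.
The latter is holomorphic because its pullback is, and this is a contradiction.
Proposition~\ref{large} now gives $m \le \max\{N(3),\dots,N(k+2)\}$. This proves the existence of $M(k)$.

If $k=1$, we get $m=2$ for $r=1$, and $m \le N(3)=5$ for $r \ge 3$. For $r=2$, Proposition~\ref{dP}
gives $m \le 6$. Thus we can take $M(1)=6$.

Finally, let $k=1$ and $m=6$, and assume that $X$, and hence $Z$, is rationally connected.
Then $r=2$. By Proposition~\ref{dP}, the generic fiber $C$ of $R \to Z$ is an anticanonical curve on a Del Pezzo surface of degree 1.
The base point of the anticanonical pencil makes $C$ an elliptic curve over $\C(Z)$.
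The Albanese map of $\wt R$ is not constant, so it does not factor through $Z$.
It therefore gives an isogeny from $C$ onto an abelian subvariety of a constant abelian variety.
Such a subvariety is constant, and so are its finite subgroups. By the dual isogeny, $C$ is constant.
Thus $D$ is birational to the product of $Z$ with an elliptic curve.
Since $D$ is not uniruled, $Z$ is a point, and $\dim X = 2$. \qed

\section{Proofs of Theorems B and C}

\subsection{Proof of Theorem B}

We use the notation of Example~\ref{main-eg} and work over the field $K = \C(u_1,\dots,u_s)$. The polynomial
$$
\Phi = \psi - x_1 \cdots x_{m-1}(1 - x_1 - \dots - x_{m-1})
$$
is irreducible over $K$. Indeed, it is primitive and quadratic in $x_1$, and its discriminant
has a simple zero along $x_2=0$. The hypersurface $D_\psi$ is given by $\Phi(t_1,\dots,t_{m-1})=0$.

Let $X$ be the cyclic covering $\psi y^m = \Phi$ of $\A^{m-1}_K$. It is irreducible by Eisenstein's criterion.
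With $x_m = 1-x_1-\dots-x_{m-1}$, its equations become
\begin{equation}\label{cover}
x_1 + \dots + x_m = 1, \qquad x_1 \cdots x_m = \psi \prod_{i=1}^m (1-\z^i y).
\end{equation}
On the open set $y^m \ne 1$, make the change of variables $x_i = t_i(1-\z^i y)$. Then~\eqref{cover} reads
$$
\sum_{i=1}^m t_i - 1 = y \sum_{i=1}^m \z^i t_i, \qquad t_1 \cdots t_m = \psi.
$$
These equations express $t_m$ and $y$ as the rational functions of $t_1,\dots,t_{m-1}$ given in
Example~\ref{main-eg}. Hence
$$
K(X) = K(t_1,\dots,t_{m-1}) = \C(\P^n).
$$
The covering transformation $y \mapsto \z y$ has order $m$ and leaves the $x_i$ unchanged.
In the coordinates $t_i$ it is exactly $\s_\psi$. Its field of invariants is $K(x_1,\dots,x_{m-1})$.

On $D_\psi$, the denominator of $y$ equals $1+\sum_{i<m}(\z^i-1)t_i$.
This does not vanish identically there, since $\Phi$ is irreducible of degree $m$.
So $y$ has a simple zero along $D_\psi$. The formula for $\s_\psi$ now shows that it fixes $D_\psi$,
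with normal eigenvalue $\z$.

It remains to study $D_\psi$, which is defined by the Laurent polynomial
\begin{equation}\label{laurent}
t_1 + \dots + t_{m-1} + \frac{\psi}{t_1 \cdots t_{m-1}} - 1.
\end{equation}
If a Laurent polynomial is nondegenerate with respect to its Newton polytope, and this polytope has full dimension,
then the geometric genus of its zero locus is the number of interior lattice points of the polytope~\cite{Kh}.

Let $s=0$. The Newton polytope is the reflexive simplex whose vertices span the fan of $\P^{m-1}$.
Nondegeneracy along proper faces is automatic. A singular point in the torus must satisfy
$t_1 = \dots = t_m = 1/m$, which forces $\psi = m^{-m}$.
For all other $\psi \ne 0$, the hypersurface therefore has geometric genus 1. It is a member of Batyrev's
mirror family, and has a Calabi--Yau model with canonical singularities~\cite{Ba}. This proves~B1.

Let $s \ge 1$, and take $\psi$ general with Newton polytope $[-ml,ml]^s$, where $l \ge 1$.
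Up to rescaling the $t_i$ and the equation, \eqref{laurent} is a general Laurent polynomial
with its support, so it is nondegenerate. Every lattice point $(0,v)$ with $v \in (-l,l)^s$ is
interior to its Newton polytope. The geometric genus is thus at least $(2l-1)^s$. This proves~B2. \qed

\subsection{Proof of Theorem C}

We first check that $D_\psi$ is the only non-uniruled hypersurface fixed by $\s_\psi^j$.
The hypersurfaces not meeting the torus are hyperplanes. Since $\s_\psi^j$ multiplies $y$ by $\z^j \ne 1$, every
fixed hypersurface is a zero or a pole of $y$. In the torus, the only zero is $D_\psi$. Along a pole
the map multiplies each $t_i$ by $\z^{-j}$, so no pole is fixed.

A Cremona map contracts only ruled hypersurfaces. A map conjugating $\s_\psi^j$ to $\s_{\psi'}^{j'}$
therefore sends $D_\psi$ birationally onto $D_{\psi'}$. It preserves normal eigenvalues, so $\z^j=\z^{j'}$.
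For the same reason $\s_\psi^j$ is not conjugate to a linear map, since the fixed hypersurfaces of such a map are hyperplanes.

For the countability statement we use the standard period of the mirror family.
Write $\psi = \lambda^m$ and $t_i = \lambda z_i$. Then $D_\psi$ is given by
$\lambda P = 1$, where $P = z_1 + \dots + z_{m-1} + (z_1 \cdots z_{m-1})^{-1}$.
The closures $\wt D_\lambda$ of these hypersurfaces in a suitable smooth projective toric variety form a smooth
family. The holomorphic forms of top degree on $\wt D_\lambda$ are spanned by the residue $\omega_\lambda$ of
$$
\frac{d\log z_1 \wedge \dots \wedge d\log z_{m-1}}{1-\lambda P}.
$$
For $0<|\lambda|<1/m$, the compact torus $|z_i|=1$ is disjoint from $\wt D_\lambda$.
It is homologous to zero in the toric variety, so in the complement of $\wt D_\lambda$ it is homologous to the tube over an integral cycle
of $\wt D_\lambda$. Up to a constant factor, the period of $\omega_\lambda$ over this cycle is
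$$
\Pi = \sum_{i \ge 0} \frac{(mi)!}{(i!)^m}\,\psi^i
= {}_{m-1}F_{m-2}\Big(\tfrac1m,\dots,\tfrac{m-1}m;\,1,\dots,1;\,m^m\psi\Big).
$$
The corresponding hypergeometric equation is irreducible~\cite[Proposition~3.3]{BH}.
It has order $m-1 \ge 2$ and all its exponents at the origin are zero, so it has a logarithmic solution.
By irreducibility, $\Pi$ is not an algebraic function.

Suppose that uncountably many $\wt D_\lambda$ are birational to one smooth projective variety $D$.
The graphs of these birational maps lie in countably many components of a relative Hilbert scheme.
Hence the family becomes birational to $D \times \Gamma$ over some algebraic curve $\Gamma$ dominating the $\lambda$-line.
Then $\omega_\lambda = h\,\omega_D$, where $\omega_D$ is a fixed form on $D$ and $h$ is a nonzero rational function on $\Gamma$.
Up to a constant factor, the values of $\Pi/h$ at general points are periods of $\omega_D$ over integral cycles, and these form a countable set.
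So $\Pi/h$ is locally constant and $\Pi$ is algebraic, which is a contradiction. \qed

\end{document}
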